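\documentclass[aps,prb,twocolumn]{revtex4}
\usepackage{amsmath,amsfonts}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}

\title{Optimal bandwidth of beaming and enhanced transmission via
several photonic crystal surface modes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A corrugated photonic crystal surface can funnel light into a
waveguide, or collimate the light that leaves it, but its usable
size is inversely proportional to the bandwidth $\Delta\omega$. We
show analytically, within a multimode scattering description of the
surface, that $M$ surface modes and two resonances per period raise
the transmission cross section to order $\Delta\omega^{-M}$, with no
reflection and with aperture efficiency as close to unity as
desired. We prove that no surface in this description does better at
any fixed efficiency. If reciprocity is broken, the optimal exponent
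is exactly $2M$.
\end{abstract}

\maketitle

The beaming of light from an aperture in a corrugated metal
film~\cite{Lezec} has a lossless counterpart in dielectric photonic
crystals (PC), found by Moreno, Garc\'{\i}a-Vidal, and
Mart\'{\i}n-Moreno~\cite{Moreno} and by Kramper
\emph{et al.}~\cite{Kramper}. In Ref.~\onlinecite{Moreno} one leaky
surface mode produced a beam a few degrees wide and, in reverse,
collected light from a cross section of about 14 lattice constants.
A wider and shallower corrugation was suggested as a way to collect
more, and the optimal geometry was left open. The effect has since
been measured~\cite{Bulu}, modeled~\cite{Smigaj}, and
optimized~\cite{Morrison,Frei}, and related antennas approach unit
aperture efficiency at one frequency whatever their
size~\cite{Epstein}. The remaining obstacle is bandwidth. The usable
size of a surface-wave aperture is inversely proportional to
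it~\cite{Minatti}. Resonant delays improve the prefactor: in a recent
design, a layer with one pair of resonances per cell widens the band
of a grating coupler by a factor 1.85~\cite{Zhang}. The same inverse
law is found for flat lenses made of independent delay
lines~\cite{Presutti,Buisine}. The corporate feeds of microwave
arrays escape it, but use a number of parallel lines that grows with
the aperture~\cite{Mailloux}. In this paper we determine what can be
done with a fixed number $M$ of surface modes and a fixed number of
resonances per period. We will show that the inverse law is the case
$M=1$ of a power law with exponent $M$, and that this exponent cannot
be improved.

The mechanism is simple. Light reaches the far indentations of a
corrugation later than the near ones. The resulting phase differences
can be canceled at one frequency, but over a band the early light
must be held back. A resonance can hold it for a time of order
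$1/\Delta\omega$. If $\tau$ is the transit time across one period,
about $b\sim1/(\Delta\omega\,\tau)$ periods can thus be synchronized.
Now let a second surface mode feed many such groups. All the light of
one group passes through a single channel, so the resonances of a
small fraction of its $b$ periods can be placed in series to form one
delay line. This delay is of order $b/\Delta\omega$, enough to
synchronize of order $b$ groups. Each further mode gives another
factor of order $b$. Hierarchies of true time delays are standard in
phased arrays~\cite{Mailloux}, and we borrow that idea. What is new,
to our knowledge, is the law obtained when the delays must fit in the
surface itself, and the proof that no other use of the modes,
including arbitrary multiple scattering, beats it.

We consider a two-dimensional PC at frequencies inside its gap, with
time dependence $e^{-i\omega t}$. Its surface is divided into $N$
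cells of length $\Lambda$, smaller than the wavelength $\lambda$.
Neighboring cells are linked by $M$ surface modes, each of which can
travel in both directions and acquires a factor $e^{i\omega\tau}$ per
link. Each cell is an arbitrary scatterer with at most $R$
resonances. As in coupled-mode theory~\cite{Suh}, this means that its
scattering matrix is rational in $\omega$, unitary for real $\omega$,
and has at most $R$ poles, counted with multiplicity, all in the
lower half plane. Reciprocity means that this matrix is symmetric.
The cells may all be different, and no restriction is placed on their
quality factors. As in the theory of second-order
gratings~\cite{Kazarinov}, radiation near the normal is described
locally, by one radiative port $n$ in each cell $n$. One cell also
contains the waveguide port, labeled $0$. Any finite number of other
external ports is allowed, to represent other radiation channels,
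absorption, or modes that run off the ends. The corrugated monolayer
of Ref.~\onlinecite{Moreno} corresponds to $M=1$ and $\Lambda=2a$,
where $a$ is the lattice constant. All our results are statements
about this model.

Let $S(\omega)$ be the scattering matrix between all external ports.
A normally incident plane wave of unit intensity brings an amplitude
$\sqrt{\Lambda}$ to each radiative port. The transmission cross
section and the aperture efficiency are therefore
\begin{equation}
\sigma(\omega)=\Lambda\Big|\sum_{n=1}^N S_{0n}\Big|^2,\qquad
\eta(\omega)=\frac{\sigma}{N\Lambda}\le1 .
\end{equation}
By reciprocity $t_n=S_{n0}=S_{0n}$ is also the amplitude emitted by
cell $n$ when the waveguide is excited. Hence $\eta$ is the fraction
of the waveguide power that goes into the uniform,
diffraction-limited beam of width $\lambda/N\Lambda$. We fix a band
of width $\Delta\omega$ centered at $\omega_0$, denote averages over
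it by $\langle\cdot\rangle$, and put $\delta=\Delta\omega\,\tau\le1$.

Our two results are the following. First, let $0<\epsilon<1$, let
$R\ge2$ be even, and let $R/\delta$ be large enough, depending on
$\epsilon$ and $M$. Then there is a reciprocal surface that reflects
nothing into the waveguide and satisfies, at every frequency of the
band,
\begin{equation}
\sigma\ge(1-\epsilon)N\Lambda,\qquad
N\ge2\left\lfloor\frac{\epsilon R}{2M\delta}\right\rfloor^{M}.
\label{lower}
\end{equation}
Second, for any $R\ge1$, every reciprocal surface obeys
\begin{equation}
\langle\eta\rangle\le C\,\frac{\ln\ln\rho}{\ln\rho}
\quad\text{if}\quad
\rho\equiv N\Big(\frac{\delta}{R}\Big)^{M}\ge16 .
\label{upper}
\end{equation}
Here and below $C$ stands for constants that depend only on $M$.
Thus, at any prescribed efficiency between 0 and 1, the largest cross
section is $\Lambda(R/\delta)^M$ up to factors independent of $R$ and
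$\delta$.

As a reference, take a corrugation that radiates one surface mode in
a single pass, with any apodization. Numbering the cells from the
waveguide, $t_n=c_ne^{i\omega|n|\tau}$ with constant $c_n$ and
$\sum|c_n|^2\le1$. By Parseval's theorem the integral of
$|\sum t_n|^2$ over one period $2\pi/\tau$ is at most $4\pi/\tau$, so
\begin{equation}
\langle\sigma\rangle\le4\pi\Lambda/\delta .
\label{single}
\end{equation}
This is a form of the known inverse law~\cite{Minatti}. Making the
corrugation wider and shallower cannot overcome it.

To obtain Eq.~(\ref{lower}) we need two elements. The first is a
reflectionless junction. Divide the ports of a cell into inputs and
the rest, and let a real matrix $V$ with $V^TV=1$ describe how the
inputs are to be distributed among the rest. Then
\begin{equation}
\begin{pmatrix}0&V^T\\ V&1-VV^T\end{pmatrix}
\label{junction}
\end{equation}
is symmetric and unitary, and performs this distribution without
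reflection. Multiplying the row and the column of one output by an
all-pass function with $q$ poles preserves both properties and uses
at most $2q$ resonances. All-pass elements based on two degenerate
resonances have been designed in PCs by Wang and Fan~\cite{Wang}.
Constant phases are inserted in the same way, and we use them to
cancel the propagation phases at $\omega_0$.

The second element is the classical Pad\'e delay
$B_q(x)=P_q(ix)/P_q(-ix)$, where
\[
P_q(z)=\sum_{j=0}^q\frac{(2q-j)!\,q!}{(2q)!\,j!\,(q-j)!}\,z^j .
\]
The zeros of $P_q$ have negative real parts~\cite{Hairer}, so $B_q$
is a product of $q$ causal one-pole all-pass factors. For real $x$,
$|P_q(ix)|^2$ is a polynomial in $x^2$ with positive
coefficients~\cite{Abramowitz}, so $|P_q(ix)|\ge1$. The remainder
$P_q(-z)e^z-P_q(z)$ equals~\cite{Baker}
\[
\frac{(-1)^qz^{2q+1}}{(2q)!}\int_0^1y^q(1-y)^qe^{yz}\,dy .
\]
With Stirling's formula these facts give
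\begin{equation}
|B_q(x)-e^{ix}|\le\frac{(q!)^2|x|^{2q+1}}{(2q)!\,(2q+1)!}
\le\Big(\frac{e|x|}{4q}\Big)^{2q+1}.
\label{pade}
\end{equation}
By a delay $T$ of order $q$ we mean the filter
$B_q[(\omega-\omega_0)T]$.

We now build the surface level by level. An array of level $k$ is fed
from its left end by mode $k$, uses only modes $1,\dots,k$, and
consists of $b_k$ units of $\ell_k$ cells each. Its length is
$L_k=b_k\ell_k$. The first cell of the $j$th unit extracts a fraction
$1/(b_k-j+1)$ of the power arriving in mode $k$. All units then
receive equal powers, and nothing is left at the end. The extracted
wave is given the delay
\begin{equation}
T_j=(b_k-j)\,\ell_k\tau .
\end{equation}
For $k=1$ the unit is a single cell, $\ell_1=d_1=1$. Its delay has
order $R/2$, and the delayed wave is radiated. For $k\ge2$ the wave
is extracted into mode $k-1$ and crosses $d_k$ nonradiating cells,
starting with the one where it was extracted. Each of these holds
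$R/2$ factors of a delay of order $d_kR/2$. The wave then enters an
array of level $k-1$, so that $\ell_k=d_k+L_{k-1}$. Every cell is of
the form (\ref{junction}) with at most $R$ resonances. Finally, two
mirror-image arrays of level $M$ are fed equally from a central cell
that contains the waveguide. There are $N=2L_M+1$ cells, of which
$N_a=2b_1\cdots b_M$ radiate. A wave launched from the waveguide
enters the junctions only through their inputs, so the reflection
vanishes at all frequencies.

The transit time to the $j$th unit, $(j-1)\ell_k\tau$, and the delay
$T_j$ have a sum independent of $j$. Hence every radiating cell emits
$t_n=N_a^{-1/2}e^{i\Phi(\omega)}z_n$, with a common phase $\Phi$.
Here $z_n$ is a product of $M$ unimodular factors
$B_q(x)e^{-ix}$, one for each level. In the band
$|x|\le(b_k-1)\ell_k\delta/2$. By Eq.~(\ref{pade}),
$|z_n-1|\le\xi=\sum_k\xi_k$, where the error of level $k$ obeys
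\begin{equation}
\xi_k\le\left[\frac{e\,(b_k-1)\,\ell_k\,\delta}{4d_kR}
\right]^{d_kR+1}.
\label{xi}
\end{equation}
Since $\mathrm{Re}\,z_n\ge1-\xi^2/2$, we obtain
\begin{equation}
\sigma\ge(1-\xi^2)N_a\Lambda .
\label{sigma}
\end{equation}
Now choose $\alpha=\epsilon/M$, $b_k=\lfloor\alpha R/2\delta\rfloor$
for all $k$, and $d_k=\lceil\alpha L_{k-1}\rceil$ for $k\ge2$. Then
$\xi_1\le(e\alpha/8)^3<\alpha/2$. For $k\ge2$ the bracket in
Eq.~(\ref{xi}) is at most $e(1+\alpha)/8<e/4<1$, and its exponent
diverges as $R/\delta\to\infty$, so $\xi_k\to0$. In the same limit
$N_a/N\to(1+\alpha)^{1-M}\ge1-(M-1)\alpha$. Therefore
$\eta\ge1-M\alpha$ for large $R/\delta$, which proves
Eq.~(\ref{lower}).

The gain is not only asymptotic. Take $M=R=2$ and $\delta=0.02$. For
$\Lambda=2a$ and $\lambda=2.45a$, as in Ref.~\onlinecite{Moreno},
this is a relative bandwidth of $0.39\%$ divided by the group index.
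Choose $b_1=150$, $d_2=20$, and $b_2=16$, so that $N_a=4800$ and
$N=5441$. The phase of $B_1(x)$ is $2\arctan(x/2)$, and
$|x|\le1.49$, so the error of the first level is below $0.21$.
Equation~(\ref{xi}) gives $\xi_2<0.003$. By Eq.~(\ref{sigma}),
$\sigma>4570\Lambda$ and $\eta>0.84$ throughout the band. For the
same band, Eq.~(\ref{single}) limits every single-pass corrugation to
$\langle\sigma\rangle<629\Lambda$. The ratio exceeds 7, and grows as
$1/\delta$ for narrower bands.

We turn to the proof of Eq.~(\ref{upper}), in which the surface is
arbitrary. The idea is that broadband collection requires couplings
between cells in each of $M+1$ separate ranges of distance, whereas
$M$ modes can serve only $M$ of them. We begin with three properties
of $S$ at complex frequencies $\zeta=\omega+i\gamma$, where it is an
analytic contraction for $\gamma>0$. We write $\|\cdot\|$,
$\|\cdot\|_F$, and $\|\cdot\|_1$ for the operator, Frobenius, and
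trace norms. A set of cells used as a matrix index stands for all
their external ports.

The first property is channel counting, as in Miller's analysis of
optical thickness~\cite{Miller}. Cut the surface between cells $x$
and $x+1$, and let $H_x=S_{>x,\le x}$. For waves incident on the left
of the cut, the outputs on its right are determined by the $M$
amplitudes that cross it. Thus
\begin{equation}
\mathrm{rank}\,H_x\le M,\qquad\|H_x\|_F^2\le M .
\label{rank}
\end{equation}
We label the block of $H_x$ that connects $n\le x$ to $n'>x$ by the
distances $u=x+1-n$ and $v=n'-x$.

The second property is causality, which follows from the weighting
argument of Combes and Thomas~\cite{Combes}. Multiply all amplitudes
in cell $n$ by $e^{\gamma\tau n}$. The cells are unchanged, and the
link factors have modulus at most one. The new network is passive,
and so $e^{\gamma\tau n}S(\zeta)e^{-\gamma\tau n}$ is a contraction.
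In particular, for $s>0$,
\begin{equation}
\|H_x[u>s]\|,\ \|H_x[v>s]\|\le e^{-\gamma\tau s},
\label{causal}
\end{equation}
where the brackets indicate which entries are retained.

The third property limits the storage. Let $\phi(\omega)$ be the
phase of $\det S$, whose derivative is the total Wigner delay and is
nonnegative. Let $U$ be the unitary matrix that describes one
scattering in all cells followed by propagation along the links.
Split its indices into the external ones and the $m=2M(N-1)$ internal
ones. Then $S=U_{ee}+U_{ei}(1-U_{ii})^{-1}U_{ie}$. If $\Pi$ projects
on the internal indices, we can evaluate $\det(U-\Pi)$ both by Schur
complement and as $\det U\det(1-U^\dagger\Pi)$. This gives
\[
\det S=(-1)^m\det U\,
\frac{\det(1-U_{ii}^\dagger)}{\det(1-U_{ii})}.
\]
Over any interval of length $\Delta\omega$ the phase of $\det U$
grows by at most $2\pi RN+m\delta$. The eigenvalues of $1-U_{ii}$
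have arguments in $[-\pi/2,\pi/2]$, so the last factor adds at most
$2\pi m$. (At a bound state its phase, so defined, jumps upward by a
multiple of $2\pi$, which only lowers the growth of $\phi$.) Hence
$\phi$ grows by at most $CRN$ over any such interval.

To carry this bound to complex frequencies, let $g_j$ be an
orthonormal basis of the orthogonal complement of $S\mathcal{H}^2$ in
the vector Hardy space $\mathcal{H}^2$ of the upper half plane. The
reproducing kernel of this subspace~\cite{Dym} gives
\[
\sum_j\|g_j(\zeta)\|^2=\frac{\Tr(1-S^\dagger S)}{4\pi\gamma},
\]
which tends to $\phi'/2\pi$ as $\gamma\to0$. Each $\|g_j(\zeta)\|^2$
is bounded by the average of its boundary values with the Poisson
kernel $p_\gamma(\nu)=\gamma/[\pi(\nu^2+\gamma^2)]$. Therefore
$\Tr(1-S^\dagger S)\le2\gamma\,(p_\gamma*\phi')(\omega)$. Divide the
band into equal intervals $\Omega$ of length $\gamma$, with centers
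$\omega_\Omega$, and put $\zeta_\Omega=\omega_\Omega+i\gamma$. The
sum $\sum_\Omega\gamma p_\gamma(\omega_\Omega-\omega')$ is less than
2 for all $\omega'$, and less than $1/j^2$ when $\omega'$ is farther
than $j\Delta\omega$ from the band. It follows that
\begin{equation}
\mathop{\mathrm{mean}}_\Omega\,
\Tr[1-S^\dagger S](\zeta_\Omega)\le CRN\,\frac{\gamma}{\Delta\omega}.
\label{storage}
\end{equation}

Next we bound the power collected from an arbitrary set $X$ of cells.
Let $f_X$ be the vector equal to 1 on their radiative ports and to 0
elsewhere. Let $S_0$ be the waveguide row of $S$, let $\hat S$ be $S$
with that row removed, and define $A=1-\hat S^\dagger\hat S\ge0$. Its
trace exceeds that of $1-S^\dagger S$ by at most 1. For real
frequencies, $|S_0f_X|^2=\|f_X\|^2-\|\hat Sf_X\|^2$. Moreover,
$\|\hat S(\zeta)f_X\|^2$ is at most the Poisson average of its
boundary values, and the kernel centered at $\omega_\Omega$ exceeds
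$1/4\gamma$ on $\Omega$. Thus
\begin{equation}
\frac1\gamma\int_\Omega|S_0f_X|^2d\omega
\le4f_X^\dagger A(\zeta_\Omega)f_X .
\label{poisson}
\end{equation}
For integers $1\le w<s$, let $E_x$ be the matrix obtained from $H_x$
by keeping the entries with $w<\max(u,v)\le s$ and setting the others
to zero. It is the difference of two blocks of a contraction, so
$\|E_x\|\le2$. We claim that
\begin{equation}
f_X^\dagger Af_X\le5w\,\Tr A
+4\pi M\sum_{x\in X}\big(\|E_x\|+2e^{-\gamma\tau s}\big).
\label{key}
\end{equation}
The use of trace norms of off-diagonal blocks in the following
argument is in the spirit of Glover's bound in systems
theory~\cite{Glover}.

Number the cells of $X$ consecutively by $j$, so that
$f_X^\dagger Af_X=\sum_{j,j'}A_{j'j}$. Since
$|A_{j'j}|\le(A_{jj}+A_{j'j'})/2$, the terms with $|j'-j|\le2w$
contribute at most $(4w+1)\Tr A$. Share each term with $j'-j>2w$
equally among the $j'-j-2w$ indices $i$ with $j+w\le i<j'-w$. For
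fixed $i$ the weight is $1/(r+r'-1)$, where $r=i-w-j+1$ and
$r'=j'-w-i$ are positive integers. This is the Hilbert matrix, whose
norm is at most $\pi$~\cite{Hardy}. If $x$ is the $i$th cell of $X$,
the terms assigned to $i$ therefore contribute at most
$\pi\|A_{\mathcal{RL}}\|_1$ in modulus, with
$\mathcal{L}=\{n\le x-w\}$ and $\mathcal{R}=\{n>x+w\}$. Splitting the
intermediate index at $x$, we have
\[
-A_{\mathcal{RL}}=(\hat S_{\le x,\mathcal{R}})^\dagger
\hat S_{\le x,\mathcal{L}}
+(\hat S_{>x,\mathcal{R}})^\dagger\hat S_{>x,\mathcal{L}} .
\]
Hence
\begin{equation}
\|A_{\mathcal{RL}}\|_1\le\|S_{\le x,\mathcal{R}}\|_1
+\|S_{>x,\mathcal{L}}\|_1 .
\label{split}
\end{equation}
The second block is $H_x[u>w]$ and, by reciprocity, the first is the
transpose of $H_x[v>w]$. Each has rank at most $M$. Each is the sum
of a block of $E_x$ and of two blocks covered by
Eq.~(\ref{causal}), so its trace norm is at most
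$M(\|E_x\|+2e^{-\gamma\tau s})$. Adding the complex conjugate terms,
those with $j-j'>2w$, gives Eq.~(\ref{key}).

We now introduce the $M+1$ ranges. Let $K$ be a large integer, put
$\beta=\lceil R/\delta\rceil$, and define for $k=0,\dots,M$
\begin{equation}
w_k=(K^4\beta)^k,\quad s_k=K^2\beta w_k,\quad
\gamma_k=\frac{\Delta\omega}{KRw_k}.
\label{scales}
\end{equation}
Then $w_{k+1}=K^2s_k$ and $\gamma_k\tau s_k\ge K$. Write $E_x^{(k)}$
for $E_x$ with $w=w_k$ and $s=s_k$. We say that range $k$ is
\emph{quiet} at $(x,\omega)$ if
$\|E_x^{(k)}(\omega)\|\le2K^{-1/4}$. Let us show that, at each real
frequency, most cuts have a quiet range.

Call an entry of $H_x$ lopsided if $\max(u,v)>K\min(u,v)$, and let
$\mu_x$ be the Frobenius norm of all such entries. Two cells at
distance $l$ are separated by $l$ cuts, and are lopsided for at most
$2l/K$ of them. With Eq.~(\ref{rank}),
\begin{equation}
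\sum_x\mu_x^2\le\frac2K\sum_x\|H_x\|_F^2\le\frac{2MN}{K}.
\label{lopsided}
\end{equation}
Let $D_k$ be the block of $H_x$ in which both $u$ and $v$ lie in
$I_k=(w_k/K,s_k]$. Entries with $u$ and $v$ in different intervals
$I_k$ are lopsided. The restriction of $H_x$ to the union of these
intervals thus differs from $D_0\oplus\dots\oplus D_M$ by at most
$\mu_x$ in norm. If all $M+1$ blocks had norm larger than $\mu_x$,
this restriction would have rank at least $M+1$, contrary to
Eq.~(\ref{rank}). So $\|D_k\|\le\mu_x$ for some $k$. Apart from
lopsided entries, $E_x^{(k)}$ is $D_k$ minus its corner
$u,v\le w_k$. For this $k$, then, $\|E_x^{(k)}\|\le3\mu_x$. By
Eq.~(\ref{lopsided}), the fraction of cuts with no quiet range is at
most $5MK^{-1/2}$.

The quiet range may depend on both position and frequency, and the
last step takes care of this. For each $k$, divide the band into
$KRw_k$ intervals of length $\gamma_k$. By Eq.~(\ref{scales}) each
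partition refines the previous one. Fix $0<\theta<1$. For an interval
$\Omega$ of the $k$th partition, let $Y_k(\Omega)$ be the set of $x$
at which range $k$ is quiet for at least a fraction $\theta$ of the
frequencies in $\Omega$. These frequencies have Poisson weight at
least $\theta/4$, and $\ln(\|E_x^{(k)}\|/2)$ is subharmonic and
nonpositive. The two-constants theorem~\cite{Ransford} gives
\begin{equation}
\|E_x^{(k)}(\zeta_\Omega)\|\le2K^{-\theta/16},\qquad
x\in Y_k(\Omega).
\label{quiet}
\end{equation}
For each $\omega$, take the sets $Y_k$ of the intervals that contain
it. Let $X_k(\omega)$ consist of the cells that belong to $Y_k$ but
to none of $Y_0,\dots,Y_{k-1}$, and let $Z(\omega)$ contain the cells
that remain. Because the partitions are nested, $X_k$ is constant on
each interval of the $k$th partition. Suppose that
\begin{equation}
N\ge Kw_M=K^{4M+1}\beta^M .
\label{size}
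\end{equation}
Equation~(\ref{storage}) then shows that the mean of
$w_k\Tr A(\zeta_\Omega)$ is at most $CN/K$. Combining
Eqs.~(\ref{poisson}), (\ref{key}), and (\ref{quiet}), we find
\begin{equation}
\langle|S_0f_{X_k}|^2\rangle\le
CN\big(K^{-1}+K^{-\theta/16}+e^{-K}\big).
\end{equation}
If $x\in Z(\omega)$, then either no range is quiet at $(x,\omega)$,
or some range $k$ is quiet there although $x\notin Y_k$. For given
$x$ and $k$, the latter occurs on at most a fraction $\theta$ of the
band. Since $|S_0f_Z|^2\le|Z|$,
\begin{equation}
\langle|S_0f_Z|^2\rangle\le N\big[5MK^{-1/2}+(M+1)\theta\big].
\end{equation}
The plane wave is the sum of the $M+2$ vectors
$f_{X_0},\dots,f_{X_M},f_Z$. The Cauchy--Schwarz inequality yields
\begin{equation}
\langle\eta\rangle\le C\big(K^{-1/2}+K^{-\theta/16}+\theta\big).
\end{equation}
As $\beta\le2R/\delta$, the choice
$K=\lfloor(\rho/2^M)^{1/(4M+1)}\rfloor$ satisfies Eq.~(\ref{size}).
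Taking $\theta=16\ln\ln K/\ln K$ proves Eq.~(\ref{upper}) for large
$\rho$. For the remaining $\rho\ge16$ it follows from $\eta\le1$ by
enlarging $C$.

Reciprocity entered this proof only after Eq.~(\ref{split}). Without
it, we replace $H_x$ by $S_{>x,\le x}\oplus(S_{\le x,>x})^T$, which
has rank at most $2M$, obeys Eq.~(\ref{causal}) by the same argument,
and contains both blocks of Eq.~(\ref{split}). The proof with $2M+1$
ranges then gives Eq.~(\ref{upper}) with $\rho=N(\delta/R)^{2M}$.
This exponent is also attained. Nonreciprocal cells can treat the two
directions of each mode as separate channels, with any unitary
completion of $V$ in place of Eq.~(\ref{junction}). We assign one
channel to each of $2M$ levels and orient each array along its own
channel. Where two consecutive levels run in opposite directions, the
extraction cell and the delay are placed at the far end of the unit.
The extraction cells are still $\ell_k$ apart, so
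Eqs.~(\ref{xi}) and (\ref{sigma}) are unchanged. This gives the
emitting surface, and transposing all its cells gives the collecting
one. Equation~(\ref{lower}) then holds with $2M$ in place of $M$. In
particular, a single nonreciprocally coupled surface mode reaches a
cross section of order $\Delta\omega^{-2}$.

The scope of these results should be kept in mind. They are exact for
the scattering model, and the numbers quoted above follow from the
formulas. We have not solved Maxwell's equations for a particular
arrangement of cylinders, and have not studied fabrication
tolerances. Equal transit times are inessential. If they lie between
$\tau$ and $\tau'$, the delays $T_j$ are computed with that of
mode $k$, Eq.~(\ref{causal}) is unchanged, and the constants depend
also on $\tau'/\tau$. The main idealization is the neglect of
coupling between cells through the vacuum, and Eq.~(\ref{upper}) is
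not claimed in its presence. The construction, however, is stable
against such coupling in the following sense. Suppose that the vacuum
returns the emitted amplitudes through a matrix $\Gamma$ with
$\|\Gamma\|<1$. They then become $t'=t+S_r\Gamma t'$, where $S_r$ is
the radiative block of $S$. Let $f$ be the normalized uniform vector,
from which $t$ differs by at most $\sqrt{2\epsilon}$ up to a phase.
Then
\[
\|t'-t\|\le\frac{\|\Gamma f\|+\sqrt{2\epsilon}}{1-\|\Gamma\|},
\]
so the beam survives, for small $\epsilon$, if the radiators are
matched to a uniform excitation and $\|\Gamma\|$ stays away from
unity.

In conclusion, we have found the optimal scaling with bandwidth of
beaming and enhanced transmission by a surface with $M$ modes and $R$
resonances per period. The largest cross section at fixed efficiency
is of order $\Lambda(R/\Delta\omega\,\tau)^M$, and the exponent
doubles when reciprocity is broken. It is reached, with no reflection
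and with nearly uniform illumination, by using each mode to
synchronize groups of radiators fed by the previous one.
Equivalently, the bandwidth of an aperture of $N$ periods need only
fall as $N^{-1/M}$. No reciprocal corrugation of a single surface
mode can improve on $1/N$ at fixed efficiency, whereas one additional
mode gives $1/\sqrt N$.

\end{document}
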